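\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Smooth models for transitive interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a transitive continuous interval map is topologically
conjugate to a $C^1$ map if and only if its entropy $h$ is finite and
the closure of its set of turning points is null for every invariant
measure. The maximum of the absolute value of the derivative can then
be made arbitrarily close to $e^h$. Every mixing map of finite entropy
has a Lipschitz model with the same bound, possibly on the extended
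real line, and this model has constant slope outside a Cantor set. When
the turning points are non-recurrent, we solve the problem in every
class $C^r$, including $C^\infty$. No Markov partition is assumed, and
there may be uncountably many points of non-monotonicity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A topological conjugacy can turn a very tame interval map into a very
wild one, and one would like to know when the process can be reversed.
The classical result of this kind is due to Parry~\cite{Pa}. A
transitive piecewise monotone map of entropy $h$ is conjugate to a
piecewise linear map whose slopes all have absolute value $e^h$. Milnor
and Thurston~\cite{MT} obtained a semiconjugacy for all piecewise
monotone maps of positive entropy. Smooth representatives of piecewise
monotone maps are supplied by the theory of full
families~\cite[Chapter II]{MS}.

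Much less is known about maps with infinitely many turning points, and
most of it requires a countable Markov partition. In that setting
Bobok~\cite{Bo2} reduced the existence of a constant slope model to an
eigenvector problem, which Bobok and Bruin~\cite{BB} related to the
recurrence of the Markov chain. Misiurewicz and Roth~\cite{MR} gave a
criterion for mixing maps when the model may act on the extended real
line. They also exhibited a locally eventually onto map of finite
entropy which has no constant slope model at all. Bobok and
Roth~\cite{BR} then asked only for a Lipschitz model, and computed the
infimum of its Lipschitz constants for piecewise monotone maps, for
$C^\infty$ maps and for mixing Markov maps.

Behind these results stands a more basic problem: \textit{Which
transitive interval maps are conjugate to a Lipschitz map, or to a
smooth one, and how small can the derivative be made?} If we change the
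variable only in the domain, this is a question of real analysis. It
was answered by Bruckner and Goffman~\cite{BG} for Lipschitz and $C^1$
functions and by Laczkovich and Preiss~\cite{LP} for higher smoothness.
A conjugacy also changes the variable in the range, so that lengths
have to be chosen consistently along all orbits. We know of no earlier
criterion for the existence of a smooth model when there are infinitely
many turning points.

We solve the $C^1$ problem for all transitive maps. There are two
evident obstructions: the entropy may be infinite, or an invariant
measure may charge the closure of the set of turning points. Our main
result, Theorem~\ref{thm:main}, says that there are no others, and that
the derivative can be bounded by any number larger than $e^h$. We also
prove that Parry's theorem survives for \emph{every} mixing map of
finite entropy, provided that we increase the slope arbitrarily little
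and allow an exceptional Cantor set. For maps whose turning points are
non-recurrent we find the optimal bound on the derivative in each class
$C^r$, and decide when there is a $C^\infty$ model.

The proofs rest on two ideas. The first is that finite entropy forces
the existence of a Cantor set of points with few preimages, however
badly the other points behave. The second is to give up the eigenvalue
equation, which may have no solution, in favor of an inhomogeneous one.
We give the Cantor set positive length, make the derivative vanish on
it, and obtain all other lengths by pulling it back.

Section~\ref{sec:def} collects the definitions and
Section~\ref{sec:main} states the results.
Sections~\ref{sec:begin} through~\ref{sec:finish} treat Lipschitz and
$C^1$ models, and Sections~\ref{sec:partition} and~\ref{sec:higher}
treat higher smoothness. Section~\ref{sec:examples} gives two examples.
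One separates finite from infinite smoothness, and the other shows that
the main theorem is false in every class $C^{1+\alpha}$.

\section{Definitions and Background}\label{sec:def}

Throughout, $I=[0,1]$, the map $f:I\to I$ is continuous, and $h(f)$ is
its topological entropy. Intervals are nondegenerate, and $|J|$ is the
length of $J$. The points of $f^{-n}(y)$ are the preimages of $y$
\emph{of order} $n$. Invariant measures are Borel probability measures.

A \emph{model} of $f$ is a map $g=\psi\circ f\circ\psi^{-1}$, where
$\psi$ is an increasing homeomorphism of $I$ onto a closed subinterval
of $[-\infty,\infty]$. It is \emph{$\lambda$-Lipschitz} if
$|g(J)|\le\lambda|J|$ for all intervals $J$. It is \emph{bounded} if
$\psi(I)$ is bounded, and then it can be rescaled to act on $I$. A
$C^r$ model is always understood to be bounded. For integers $r\ge1$
and for $r=\infty$ we put
\[
\lambda_r(f)=\inf\{\|g'\|: g\text{ is a $C^r$ model of }f\},
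\]
where $\|\cdot\|$ is the supremum norm and $\inf\emptyset=\infty$. For
instance, $4x(1-x)$ is a smooth model of the full tent map with
$\|g'\|=4$, although $e^{h}=2$.

The \emph{critical set} $K=K(f)$ consists of the points which have no
neighborhood in $I$ on which $f$ is monotone. It is closed and is
preserved by conjugacies. For a transitive map it is the closure of the
set of turning points, and it may be all of $I$. The components of
$I\setminus K$ are the \emph{laps} of $f$. We say that the critical set
is \emph{non-recurrent} if it is disjoint from the closure of
$\bigcup_{n\ge1}f^n(K)$; this is the condition familiar
from~\cite{M}. A closed set is \emph{null} if every invariant measure
gives it measure zero. A closed set $Z$ with $f^n(Z)\cap Z=\emptyset$
for all $n\ge1$ is null. A countable closed set is null if and only if
it contains no periodic point.

We use the usual notions of transitivity and mixing, and call $f$
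\emph{leo} (locally eventually onto) if every interval is mapped onto
$I$ by some iterate. The following facts can be found in~\cite{Ru}; for
the last one, Misiurewicz's horseshoe theorem, see
also~\cite[Section 4.3]{ALM}.
\begin{enumerate}
\item[(T1)] A transitive map is either mixing, or else it interchanges
two intervals $[0,x_*]$ and $[x_*,1]$, on each of which $f^2$ is mixing.
\item[(T2)] If $f$ is mixing, $J$ is an interval and $J'\subset(0,1)$
is compact, then $f^n(J)\supset J'$ for all large $n$.
\item[(T3)] A transitive map has positive entropy and dense periodic
points.
\item[(T4)] If $1<\sigma<e^{h(f)}$, then for arbitrarily large $n$
there are at least $\sigma^n$ closed intervals with disjoint interiors,
each of which is mapped by $f^n$ over all of them.
\end{enumerate}
In particular, a transitive map is onto and is constant on no interval.
The iterates of any interval cover all but finitely many points of $I$,
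and their lengths eventually exceed a positive constant which depends
only on $f$.

The \emph{covering time} $\tau(J)$ of an interval is the least $n$ such
that $J\cup f(J)\cup\dots\cup f^n(J)=I$, or $\infty$ if there is none.
It tends to infinity uniformly as $|J|\to0$. We call $f$ \emph{strongly
transitive} if all covering times are finite, as they are for leo maps.
In that case they are bounded on the intervals of length at least
$\eta$, for each $\eta>0$, and every closed forward invariant set other
than $I$ is nowhere dense. Finally, let $N(n)$ be the number of laps
$L$ with $\tau(L)\le n$, and put
\[
\gamma(f)=\limsup_{n\to\infty}\frac1n\log(1+N(n)).
\]
This is a conjugacy invariant which vanishes for piecewise monotone
maps.

We need two preliminary lemmas, both of a standard kind.

\begin{lemma}\label{lem:null}
Let $Z$ be a closed null set and let $\eps>0$. There are an open set
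$U\supset Z$ and an integer $q$ such that every orbit segment
$x,f(x),\dots,f^{n-1}(x)$ with $n\ge q$ has at most $\eps n$ terms in
$U$.
\end{lemma}

\begin{proof}
Otherwise, for each $k$ there is a segment of length at least $k$ which
spends a proportion greater than $\eps$ of its time within distance
$1/k$ of $Z$. A weak$^*$ accumulation point of the empirical measures
is invariant, and it gives mass at least $\eps$ to every closed
neighborhood of $Z$, hence to $Z$.
\end{proof}

\begin{lemma}\label{lem:strong}
If $f$ is transitive and $K$ contains no periodic point, then $f$ is
strongly transitive.
\end{lemma}

\begin{proof}
Suppose first that $f$ is mixing; we show that it is leo. By (T2) it is
enough to see that both endpoints of $I$ have preimages, of some order,
in $(0,1)$. Suppose that $0$ has none. Since $f$ is onto, $0$ has an
infinite backward orbit in $\{0,1\}$, and therefore $f^2(0)=0$. If
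$f^2(1)=0$, then the same reasoning applies to $1$ and gives
$f^2(1)=1$, which is absurd. Thus $f^2$ vanishes only at $0$. The orbit
of $0$ avoids $K$, so $f^2$ is increasing on some $[0,\delta]$,
$\delta<1$. We have $f^2(x)>x$ on $(0,\delta]$, since otherwise $[0,x]$
would be $f^2$-invariant. But then $[a,1]$ is $f^2$-invariant for all
small $a>0$, contrary to (T2).

If $f$ is not mixing, we apply this to $f^2$ on each of the two
intervals in (T1). The critical sets of these restrictions lie in
$K\cup f^{-1}(K)$ and so contain no periodic point.
\end{proof}

The closest predecessor of our results is the following theorem.

\begin{theorem}\label{thm:BR}
\emph{(Bobok and Roth, \cite{BR})} Let $f$ be transitive. The infimum
of the Lipschitz constants of the bounded models of $f$ equals
$e^{h(f)}$ if $f$ is piecewise monotone, or $C^\infty$, or leo with a
countable Markov partition. There is a mixing map with a countable
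Markov partition for which the infimum is larger.
\end{theorem}

\section{Statement of Main Results}\label{sec:main}

\begin{theorem}\label{thm:main}
A transitive map $f$ has a $C^1$ model if and only if
\begin{equation}\label{criterion}
h(f)<\infty\quad\text{and}\quad K(f)\text{ is null.}
\end{equation}
If this holds, then $\lambda_1(f)=e^{h(f)}$.
\end{theorem}

\begin{theorem}\label{thm:lip}
Let $f$ be mixing or strongly transitive, and let $\lambda>e^{h(f)}$.
Then $f$ has a $\lambda$-Lipschitz model $g$ such that $|g'|=\lambda$
almost everywhere outside a Cantor set. If $f$ is strongly transitive,
the model can be taken bounded. No model of $f$ has a Lipschitz
constant smaller than $e^{h(f)}$.
\end{theorem}

\begin{theorem}\label{thm:higher}
Let $f$ be transitive with non-recurrent critical set. Then
$\gamma(f)\le h(f)$, and for $1\le r\le\infty$ we have
\[
\log\lambda_r(f)=\max\{h(f),\,r\gamma(f)\},
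\]
with the convention $\infty\cdot0=0$. Thus, for each finite $r$, the
map $f$ has a $C^r$ model if and only if $h(f)<\infty$. It has a
$C^\infty$ model if and only if, in addition, $\gamma(f)=0$.
\end{theorem}

\begin{theorem}\label{thm:examples}
There is a leo map which has $C^r$ models for all finite $r$ but no
$C^\infty$ model. There is also a leo map with countable critical set
which has a $C^1$ model but no model with H\"older continuous
derivative.
\end{theorem}

\begin{remark}
By Theorem~\ref{thm:lip}, a leo map is conjugate to a Lipschitz map of
$I$ if and only if its entropy is finite. The Markov hypothesis in the
leo case of Theorem~\ref{thm:BR} is therefore unnecessary, and the gap
found there for mixing maps closes on the extended real line. The
example in~\cite[Section 10]{MR} shows that the Cantor set in
Theorem~\ref{thm:lip} cannot be omitted. That example has a fixed point
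in its critical set, so it has no $C^1$ model either.
\end{remark}

We do not treat maps that are not transitive, and we have no criterion
in the classes $C^r$, $r\ge2$, when the critical set is recurrent. We
first prove the necessity statements, which are short, and then
construct the models.

\section{The Necessary Conditions}\label{sec:begin}

In this section $f$ is transitive.

\begin{lemma}\label{lem:entropy}
If $f$ has a $\lambda$-Lipschitz model, then $e^{h(f)}\le\lambda$.
\end{lemma}

\begin{proof}
Let $1<\sigma<e^{h(f)}$. Take the intervals given by (T4) and discard
the two outermost ones. The convex hull $J$ of the others is a compact
subset of $(0,1)$, so $|\psi(J)|<\infty$. Each of them is mapped by
$f^n$ over $J$, whence
$(\sigma^n-2)\lambda^{-n}|\psi(J)|\le|\psi(J)|$. As $n$ is arbitrarily
large, $\sigma\le\lambda$.
\end{proof}

The next lemma is a simple case of the principle that Lyapunov
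exponents are nonnegative; compare Przytycki~\cite{Pr}.

\begin{lemma}\label{lem:exponent}
Let $g$ be a $C^1$ model of $f$. Then $\int\log|g'|\,d\mu\ge0$ for
every ergodic measure $\mu$ of $g$. Consequently $K(f)$ is null.
\end{lemma}

\begin{proof}
Suppose that the integral is negative. Choose $\delta>0$ with
$\int\log(|g'|+\delta)\,d\mu<0$, and $\rho>0$ such that $g'$ varies by
at most $\delta$ on intervals of length $\rho$. By the ergodic theorem
there is a point $x$ for which
$a_n=\prod_{i<n}(|g'(g^i(x))|+\delta)$ tends to $0$. If $J\ni x$ is an
interval of length at most $\rho/\sup_{n\ge0}a_n$, then by induction
$|g^n(J)|\le a_n|J|$. So $|g^n(J)|\to0$, which is impossible for a
transitive map. Since $g'$ vanishes on $K(g)$, this set has measure
zero for every ergodic measure, and hence for every invariant measure.
\end{proof}

Our last obstruction comes from an elementary estimate of the type that
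underlies~\cite{LP} and~\cite{Y}.

\begin{lemma}\label{lem:laps}
If $g$ is a $C^r$ model of $f$, $1\le r<\infty$, then
$r\gamma(f)\le\log\|g'\|$.
\end{lemma}

\begin{proof}
Let $g$ act on $I$, and put $\lambda=\|g'\|>1$. Suppose that $g$ has
$N\ge4r$ laps with covering time at most $n$. All but possibly the
leftmost one have a zero of $g'$ as their left endpoint. From these we
form at least $N/(2r)$ disjoint groups of $r$ consecutive laps. The
closed convex hull $J$ of some group has length at most $2r/N\le1/2$,
and it contains $r$ zeros of $g'$. By Rolle's theorem each of
$g',\dots,g^{(r-1)}$ vanishes somewhere in $J$, so
$|g(J)|\le\|g^{(r)}\|\,|J|^r$. Since $\tau(J)\le n$,
\[
\frac12\le\sum_{i=1}^n|g^i(J)|\le n\lambda^n\|g^{(r)}\|(2r/N)^r .
\]
Thus $N(n)^r=O(n\lambda^n)$.
\end{proof}

\section{Few Preimages}\label{sec:few}

Entropy does not bound the number of preimages of a given point. Even
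for a leo map of finite entropy, many level sets can be infinite. We
show that there are nevertheless uncountably many points for which the
expected bound holds.

The idea of estimating entropy from below by a tree of separated
preimages is due to Misiurewicz and Przytycki~\cite{MP}. Bobok
\cite{Bo1} showed that on the interval countably many exceptional
points can be tolerated: if every point has at least two preimages and
all but countably many have at least $k$, then $h(f)\ge\log k$
(see also~\cite{BN}). In our situation the order at which a point has
many preimages is unbounded, and the exceptional set includes the whole
forward orbit of a null set.

\begin{proposition}\label{prop:few}
Let $f$ be transitive and let $\sigma>e^{h(f)}$. Let $J$ be a closed
interval such that for every interval $J'\subset J$ there is $t$ with
\begin{equation}\label{cover}
J\subset f(J')\cup f^2(J')\cup\dots\cup f^t(J'),
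\end{equation}
and let $Z\subset J$ be a closed null set, possibly empty. Then the set
$Y$ of all $y\in J$ such that
\[
\#(J\cap f^{-n}(y))\le\sigma^n\quad\text{and}\quad
Z\cap f^{-n}(y)=\emptyset\qquad\text{for all }n\ge1
\]
is an uncountable Borel set.
\end{proposition}

\begin{proof}
The sets $f^n(Z)$ are compact, and the sets
$\{y:\#(J\cap f^{-n}(y))\ge k\}$ are countable unions of compact sets.
So $Y$ is Borel. Assume toward a contradiction that it is countable.

Let $E$ consist of $Y$ and all points $f^n(x)\in J$, $n\ge1$, where $x$
is an endpoint of $J$ or a local extremum of $f^n$. A real function has
only countably many local extreme values, so we may write
$E=\{z_1,z_2,\dots\}$. If $x\in J$ and $f^n(x)=y\in J\setminus E$, then
$f^n$ maps every neighborhood of $x$ in $J$ onto a neighborhood of $y$.

Fix $\eps\in(0,1/2)$. By Lemma~\ref{lem:null} there are open sets
$U_i\supset Z$ and constants $c_i$, $i\ge1$, such that every orbit
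segment of any length $n$ has at most $\eps2^{-i}n/i+c_i$ terms in
$U_i$. To each $y\in J$ we now attach a neighborhood $B_y$ and a
\emph{rule}. The rule assigns to every point of $B_y\cap J$ one or more
of its preimages in $J$, all of the same positive order. There are
three types.
\begin{enumerate}[(a)]
\item Suppose that $y\notin E$ and $\#(J\cap f^{-i}(y))>\sigma^i$ for
some $i\ge1$. Choose $k$ of these preimages, $\sigma^i<k<\infty$, and
pairwise disjoint closed neighborhoods of them in $J$. Let $B_y$ be
contained in the $f^i$-image of each. The rule selects $k$ preimages of
order $i$, one in each neighborhood.
\item Suppose that $y\notin E$ and (a) does not apply. Since
$y\notin Y$, we have $y\in f^i(Z)$ for some $i\ge1$. Choose
$B_y\subset f^i(U_i\cap J)$. The rule selects one preimage of order $i$
in $U_i\cap J$.
\item Suppose that $y=z_j$. If $z_j$ is periodic, let $J_j\subset J$ be
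a closed interval disjoint from its orbit; otherwise let $J_j=J$. Take
$t_j$ as in~\eqref{cover} for $J'=J_j$. The rule selects one preimage
in $J_j$, of order between $1$ and $t_j$. Fix an integer
$q_j\ge2^jt_j/\eps$. In the periodic case take $B_y$ so small that
$f^i(B_y)\cap J_j=\emptyset$ for $0\le i\le q_j$. In the other case
take it so small that $f^i(B_y)\cap B_y=\emptyset$ for $1\le i\le q_j$.
In both cases, two uses of this rule along one backward orbit are more
than $q_j$ time units apart.
\end{enumerate}

Finitely many of the neighborhoods $B_y$ cover $J$. We keep only their
rules, and for each point of $J$ we fix one of them which applies to
it. Let $M$ bound the orders that occur. There is $\delta>0$ such that
the preimages selected in any one step of type (a) are more than
$\delta$ apart.

Start from a point of $J$ and apply the rules repeatedly, stopping each
branch as soon as its total order reaches a large number $R$. This
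produces a finite tree whose leaves have orders in $[R,R+M)$. Consider
a branch of total order $n$. Each step of type (b) and order $i$ ends
at a visit to $U_i$. Hence the steps of types (b) and (c) together take
time at most
\[
\sum_{i\le M}i\Bigl(\frac{\eps2^{-i}n}{i}+c_i\Bigr)
+\sum_j t_j\Bigl(\frac n{q_j}+1\Bigr)\le2\eps n+c .
\]
The second sum is over the finitely many rules of type (c) that we
kept, so $c$ does not depend on $R$ or on the branch.

Put a unit mass at the root, and at each node divide the mass equally
among the children. A step of type (a) and order $i$ divides it by more
than $\sigma^i$. So each leaf receives at most
$\sigma^{c-(1-2\eps)R}$, and there are at least
$\sigma^{(1-2\eps)R-c}$ leaves. At least a proportion $1/M$ of them
have a common order $n<R+M$. Any two of these part at a step of type
(a), so they are $(n,\delta)$-separated. Letting $R\to\infty$ we get
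$h(f)\ge(1-2\eps)\log\sigma$. For small $\eps$ this contradicts the
choice of $\sigma$.
\end{proof}

Recall that an uncountable Borel set contains a Cantor set. Therefore
$Y$ contains a Cantor set which avoids any given countable set.

\section{Lengths from a Cantor Set}\label{sec:lengths}

Let $f$ be transitive. Let $S$ be a Cantor set, and $\nu$ a nonatomic
probability measure with support $S$. Let $D:I\to[0,\lambda]$ be a
Borel function; it will be the absolute value of the derivative. We
assume that each point of $S$ has countably many preimages of each
positive order, and that $D$ is positive at all of them. Write
$D^{(n)}(x)=\prod_{i<n}D(f^i(x))$ and define Borel measures
\begin{equation}\label{measure}
m_n(B)=\int_S\ \sum_{x\in B\cap f^{-n}(y)}\frac1{D^{(n)}(x)}\,d\nu(y),
\qquad m_D=\sum_{n=0}^\infty m_n .
\end{equation}
The integrands are Borel by the Lusin--Novikov theorem. For constant
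$D$ this series is an analog of the subeigenvectors and the variation
series used in~\cite{BR}. Grouping the preimages of order $n+1$
according to their images, we see that
$\int_BD\,dm_{n+1}=\int\#(B\cap f^{-1}(z))\,dm_n(z)$. Summation gives
\begin{equation}\label{identity}
\int\#(B\cap f^{-1}(z))\,dm_D(z)=\sum_{n\ge1}\int_BD\,dm_n .
\end{equation}

The measure $m_D$ has no atoms, because $\nu$ has none. It is positive
on every interval $J$, because $\nu(f^n(J))>0$ for some $n$, and
$m_n(J)\ge\lambda^{-n}\nu(f^n(J))$.

\begin{lemma}\label{lem:model}
Suppose that $m=m_D$ is finite on compact subsets of $(0,1)$. Then $f$
has a $\lambda$-Lipschitz model $g=\psi\circ f\circ\psi^{-1}$ with
$|\psi(J)|=m(J)$ for all intervals $J$. If $m$ is finite, and $D$ is
continuous and vanishes on $K\cup S$, then $g$ is of class $C^1$ and
$|g'|\circ\psi=D$.
\end{lemma}

\begin{proof}
Put $\psi(x)=m([1/2,x])$ for $x\ge1/2$ and $\psi(x)=-m([x,1/2])$ for
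$x<1/2$. This is an increasing homeomorphism onto its image.
By~\eqref{identity},
\begin{equation}\label{stretch}
m(f(J))\le\int_JD\,dm
\end{equation}
for every interval $J$, so $g$ is $\lambda$-Lipschitz.

Now make the additional assumptions. Since $\int D\,dm_0=0$, equality
holds in~\eqref{stretch} whenever $J$ lies in a lap. So on the image of
a lap $g$ is $C^1$, with $|g'|=D\circ\psi^{-1}$. At a point of
$\psi(K)$, inequality~\eqref{stretch} and the continuity of $D$ show
that $g'$ exists and is zero. Thus $|g'|=D\circ\psi^{-1}$ everywhere,
and this implies that $g'$ is continuous at the points of $\psi(K)$ as
well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
The last assertion is Lemma~\ref{lem:entropy}. Choose $\sigma$ with
$e^{h(f)}<\sigma<\lambda$. We apply Proposition~\ref{prop:few} with
$Z=\emptyset$, taking $J=I$ if $f$ is strongly transitive and
$J=[1/3,2/3]$ otherwise. Let $S\subset Y$ be a Cantor set and let
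$D\equiv\lambda$.

In the first case $m_D(I)\le\sum_n(\sigma/\lambda)^n<\infty$. In the
second case, given a compact set $J'\subset(0,1)$, we use (T2) to find
$t$ with $f^t(J)\supset J'$. For $y\in S$ we have
\[
\#(J'\cap f^{-n}(y))\le\#(J\cap f^{-n-t}(y))\le\sigma^{n+t}.
\]
So $f^{-n}(y)$ is countable and $m_D(J')<\infty$. In both cases
Lemma~\ref{lem:model} provides the model $g$.

Let $B\subset(0,1)$ be a closed interval disjoint from $S$. By Banach's
indicatrix theorem, the left side of~\eqref{identity} is the variation
of $g$ on $\psi(B)$. The right side is $\lambda|\psi(B)|$. As $g$ is
$\lambda$-Lipschitz, $|g'|=\lambda$ almost everywhere on $\psi(B)$.
\end{proof}

\section{The Rest of the Proof of Theorem~\ref{thm:main}}
\label{sec:finish}

\begin{proof}
Lemmas~\ref{lem:entropy} and~\ref{lem:exponent} show that
condition~\eqref{criterion} is necessary and that
$\lambda_1(f)\ge e^{h(f)}$. Assume~\eqref{criterion}, fix
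$\lambda>e^{h(f)}$, and choose $\sigma>e^{h(f)}$ and $\eps>0$ with
$\sigma e^\eps<\lambda$. By Lemma~\ref{lem:strong}, $f$ is strongly
transitive. Let $Y$ be given by Proposition~\ref{prop:few} for $J=I$
and the null set $K$.

We observe that $f$ has only countably many periodic points. Indeed, a
periodic orbit avoids $K$, so $f^n$ is monotone near each of its fixed
points. If those fixed points accumulated, there would be arbitrarily
short $f^n$-invariant intervals, which transitivity forbids. Hence $Y$
contains a Cantor set $S_0$ without periodic points.

Next we find a Cantor set $S\subset S_0$ with $f^n(S)\cap S=\emptyset$
for all $n\ge1$. Suppose that $S_k$ is a union of $2^k$ disjoint
nonempty clopen subsets of $S_0$. Choose two points in each of them,
one point after another. Each time avoid the earlier points, together
with their images and preimages of order at most $k+1$. This excludes
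only finitely many points, since $S_0\subset Y$. None of the chosen
points is periodic, so they have disjoint clopen neighborhoods in
$S_k$, of diameter less than $2^{-k}$, whose union $S_{k+1}$ is
disjoint from $f^i(S_{k+1})$ for $1\le i\le k+1$. Put
$S=\bigcap_kS_k$.

The closed set $Z=K\cup S$ is null, and it is disjoint from $f^{-n}(S)$
for every $n\ge1$. For each $j\ge1$, Lemma~\ref{lem:null} gives an open
set $U_j\supset Z$ and an integer $q_j$ such that orbit segments of
length $n\ge q_j$ have at most $\eps2^{-j}n$ terms in $U_j$. Keeping
$q_j$ fixed, we shrink $U_j$ so that it lies within distance $1/j$ of
$Z$ and misses the compact sets $f^{-i}(S)$, $1\le i\le q_j$. Then for
\emph{every} $n\ge1$ and $x\in f^{-n}(S)$,
\begin{equation}\label{visits}
\#\{0\le i<n:f^i(x)\in U_j\}\le\eps2^{-j}n,
\end{equation}
since for $n\le q_j$ the left side is zero.

Choose continuous functions $\phi_j:I\to[0,1]$, equal to $1$ on $Z$ and
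to $0$ outside $U_j$, and put
\[
D=\lambda\exp\Bigl(-\sum_{j\ge1}\phi_j\Bigr).
\]
Off $Z$ the sum is locally finite, so there $D$ is positive and
continuous. On $Z$ it vanishes. Being a decreasing limit of continuous
functions, $D$ is upper semicontinuous, and so it is continuous at the
points of $Z$ too. By~\eqref{visits} we have
$D^{(n)}(x)\ge\lambda^ne^{-\eps n}$ for $x\in f^{-n}(S)$. Therefore
\[
m_D(I)\le\sum_{n=0}^\infty(\sigma e^\eps/\lambda)^n<\infty,
\]
and Lemma~\ref{lem:model} gives a $C^1$ model with $\|g'\|\le\lambda$.
\end{proof}

\section{A Partition Near the Critical Set}\label{sec:partition}

To obtain more derivatives we have to control the geometry near the
zeros of $D$. In this section and the next, $f$ is transitive, has
finite entropy, and has non-recurrent critical set. Then $K$ is null,
so $f$ is strongly transitive. Theorem~\ref{thm:main} and
Lemma~\ref{lem:laps} with $r=1$ give $\gamma(f)\le h(f)$. We first
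choose a Cantor set which can be added to $K$ without harm.

\begin{lemma}\label{lem:source}
There is a Cantor set $S$ such that $Z=K\cup S$ is disjoint from the
closure $P$ of $\bigcup_{n\ge1}f^n(Z)$, and such that for each $n\ge1$
at most $N(n)+n+2$ components of $I\setminus Z$ have covering time at
most $n$.
\end{lemma}

\begin{proof}
Let $P_0$ be the closure of $\bigcup_{n\ge1}f^n(K)$. It is forward
invariant and misses $K\ne\emptyset$, so it is nowhere dense. The set
$K$ is nowhere dense by (T3). By (T1) and (T2) we can choose a closed
interval $B$, disjoint from $K\cup P_0$, such that each subinterval of
$B$ is mapped over $B$ by all large even iterates. No point of $K$ ever
visits $B$.

Take disjoint closed intervals $B_0,B_1\subset B$ and $p\ge1$ such that
$f^p(B_0)$ and $f^p(B_1)$ contain $B$. The set $H$ of points whose
$f^p$-orbits stay in $B_0\cup B_1$ is compact and uncountable. The set
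$X=H\cup f(H)\cup\dots\cup f^{p-1}(H)$ is compact and forward
invariant. It misses $K$, since all its points visit $B$, and so it is
nowhere dense. Choose a closed interval $B'\subset B\setminus X$ and
$k\ge1$ with $f^k(B')\supset B$. Then $B'\cap f^{-k}(H)$ contains a
Cantor set $S_0$. Its points lie outside $X$ and are mapped into $X$,
so they are not periodic. After shrinking $S_0$ we may assume that
$f^i(S_0)\cap S_0=\emptyset$ for $1\le i<k$. For any Cantor set
$S\subset S_0$ we now have
\[
P\subset P_0\cup X\cup f(S_0)\cup\dots\cup f^{k-1}(S_0),
\]
and the right side is disjoint from $S_0$ and from $K$.

We take $S=\bigcap_jS_j$, where $S_j$ consists of $2^j$ nonempty clopen
pieces of $S_0$, two in each piece of $S_{j-1}$. For $j\ge1$ we choose
the pieces so small that their convex hulls are disjoint and have
covering times greater than $2^{j+1}$. If $2^j\le n<2^{j+1}$, with
$j\ge1$, only the $2^j-1$ gaps of $S$ between different pieces of $S_j$
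can have covering time at most $n$. For $n=1$ there is at most one such
gap. Since $S$ lies in a single lap, the count follows.
\end{proof}

Fix $S$, $Z$ and $P$ as in the lemma. The set $P$ is nowhere dense. If
$f^n$ is not monotone near $x$, then one of $x,\dots,f^{n-1}(x)$ is in
$K$, and so $f^n(x)\in P$. It follows that points outside $P$ have
finitely many preimages of each order. It also follows that
$0,1\in P$, because by strong transitivity these points have preimages
in $(0,1)$.

Put $\rho=\frac13\dist(Z,P)$, and let $V$ be the closed
$\rho$-neighborhood of $Z$. By (T3) there is a finite union $F$ of
periodic orbits, disjoint from $P$, such that all components of
$I\setminus F$ are shorter than $\rho$. The sets $F_n=f^{-n}(F)$ are
finite, increase with $n$, miss $Z$, and have dense union. Let $\eta>0$
be smaller than $\rho$, than $\dist(F,P\cup Z)$, and than the distance
between any two points of $F$. Fix $t\ge1$ such that $\tau(J)\le t$
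whenever $|J|\ge\eta$.

\begin{lemma}\label{lem:count}
For every $\sigma>e^{h(f)}$ there is $A$ such that
$\#f^{-n}(y)\le A\sigma^n$ for all $y\in V$ and $n\ge0$.
\end{lemma}

\begin{proof}
Let $J$ be the closed interval between two consecutive points of
$f^{-n}(y)$. Then $f^n$ has a local extremum inside $J$, so $f^n(J)$
contains both $y$ and a point of $P$. Hence $\tau(J)\le n+t$. By
Theorem~\ref{thm:lip}, $f$ has a $\sigma$-Lipschitz model on $I$. In
that model $J$ has length at least
$(1+\sigma+\dots+\sigma^{n+t})^{-1}$, which bounds the number of these
intervals.
\end{proof}

We now subdivide $I\setminus Z$. Let $L=(a,b)$ be a component with
$a,b\in Z$, and let $k$ be the least integer for which $F_k$ meets $L$.
For $n\ge k$ let $a_n$ and $b_n$ be the smallest and the largest point
of $F_n\cap L$. Then $a_n\to a$ and $b_n\to b$ monotonically. We call
these points \emph{vertices}. The \emph{edges} in $L$ are the
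nondegenerate intervals among
\[
[a_k,b_k],\qquad [a_n,a_{n-1}],\qquad [b_{n-1},b_n]\qquad(n>k).
\]
The two remaining components contain $0$ or $1$, and they meet $F_0$.
In the first we put $a_n=0$ for all $n$, and in the second $b_n=1$;
otherwise the definitions are the same. The \emph{level} of a vertex is
the least $n$ for which it lies in $F_n$, except that $0$ and $1$ have
level $0$. The level of an edge is the larger of the levels of its
endpoints.

The edges form a locally finite cover of $I\setminus Z$, and the number
$e_n$ of edges of level $n$ is finite. Therefore all edges of large
level lie in $V$, and the level of an edge containing $x$ tends to
infinity as $x$ approaches $Z$.

\begin{lemma}\label{lem:edges}
Let $Q$ be an edge of level $n\ge1$.
\begin{enumerate}[(i)]
\item We have $f^i(Q)\cap V=\emptyset$ for $1\le i<n$. The map $f^n$ is
injective on $Q$ and sends its endpoints into $F$.
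\item Both endpoints of $Q$ have level at least $n-t$.
\end{enumerate}
Moreover, $\limsup_{n\to\infty}\frac1n\log(1+e_n)\le\gamma(f)$.
\end{lemma}

\begin{proof}
According to the form of $Q$, let $W$ be the open interval $L$,
$(a,a_{n-1})$ or $(b_{n-1},b)$. Then $Q\subset\overline W$, the
interval $W$ misses $Z\cup F_{n-1}$, and it has an endpoint in $Z$. For
$1\le i<n$ the interval $f^i(W)$ misses $F$ and has a point of $P$ in
its closure. So it lies within distance $\rho$ of $P$, and its closure
misses $V$. In particular it misses $K$, so $f^n$ is strictly monotone
on $\overline W$. The endpoints of $Q$ are in $F_n$. This proves (i).

If $Q=[a_k,b_k]$, both endpoints have level $n$. Suppose that
$Q=[a_n,a_{n-1}]$, the third case being symmetric. Then $a_n$ has level
$n$; let $j$ be the level of $a_{n-1}$. The closure of $f^j(W)$ meets
both $F$ and $P\cup Z$. So $\tau(W)\le j+t$, and $W$ meets $F_{j+t}$.
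Since $W$ misses $F_{n-1}$, we get $j+t\ge n$. This proves (ii).

By (i), a component of $I\setminus Z$ containing an edge of level $n$
has covering time at most $n+t$. It contains at most two such edges.
The last assertion now follows from Lemma~\ref{lem:source}.
\end{proof}

\section{Higher Derivatives}\label{sec:higher}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
If $h(f)=\infty$, there is no smooth model and nothing to prove. So we
are in the setting of Section~\ref{sec:partition}, where we saw that
$\gamma=\gamma(f)\le h(f)$. The lower bound for $\lambda_r(f)$ follows
from Lemmas~\ref{lem:entropy} and~\ref{lem:laps}. For the upper bound
we assume that $\log\lambda>\max\{h(f),r\gamma\}$ and construct a $C^r$
model with $\|g'\|\le\lambda$. We use the measures~\eqref{measure} with
the set $S$ of Lemma~\ref{lem:source} and a fixed $\nu$.

First we decide how long an edge of level $n$ should be. For $n\ge1$
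define $\ell_n\in(0,1]$ by
\[
\log\frac1{\ell_n}=\max_{k\ge1}
\bigl(\log(1+k^2e_k)-(\gamma+1)|k-n|\bigr).
\]
Then $\sum_ne_n\ell_n<\infty$ and
$|\log(\ell_{n+1}/\ell_n)|\le\gamma+1$. By Lemma~\ref{lem:edges} the
maximum exists and $\limsup\frac1n\log(1/\ell_n)\le\gamma$. Hence
\begin{equation}\label{decay}
\lambda^{-n}\ell_n^{-j}\to0\quad(n\to\infty)
\qquad\text{for every integer }j,\ 1\le j\le r.
\end{equation}
Put $d_n=\lambda^{-n}/\ell_n$, so that $d_n\to0$.

Let $n_0\ge t$ be a large integer. We call an edge \emph{deep} if its
level exceeds $n_0$. We require that all deep edges lie in $V$ and that
$d_n\le\lambda$ for $n>n_0$; one more requirement will come below. To a
vertex $v$ of level $n$ assign the value $d(v)=\lambda$ if $n\le n_0$,
and $d(v)=d_n$ otherwise. Call a Borel function $D$ \emph{admissible}
if it vanishes on $Z$ and, on each edge $[u,v]$, takes values between
$d(u)$ and $d(v)$. Such a function equals $\lambda$ on the edges which
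are not deep. Put $c=(\lambda e^{\gamma+1})^{-t}$, a constant which does
not depend on $n_0$. By Lemma~\ref{lem:edges}~(ii), on an edge of level
$n$ we have
\begin{equation}\label{bounds}
D\ge cd_n\quad\text{if }n>n_0,\qquad
D\le d_n/c\quad\text{if }n>n_0+t.
\end{equation}
Let $D_*$ be equal to $0$ on $Z$, to $cd_n$ on each deep edge of level
$n$, and to $\lambda$ elsewhere. At a common endpoint of two deep edges
we use the smaller value. Then $D_*\le D\le\lambda$ for every
admissible $D$.

We claim that $m_{D_*}$ is finite if $n_0$ is large. Choose $\sigma$
with $e^{h(f)}<\sigma<\lambda$, take $A$ from Lemma~\ref{lem:count},
and put $A'=A\sum_{n\ge0}(\sigma/\lambda)^n$. Let $y\in V$. Since
$y\notin P$, its preimages of positive order avoid $Z$. Let $G_k(y)$ be
the sum of $1/D_*^{(n)}(x)$ over all $n\ge0$ and all $x\in f^{-n}(y)$
such that exactly $k$ of the terms $x,\dots,f^{n-1}(x)$ lie in deep
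edges. Clearly $G_0(y)\le A'$.

For $k\ge1$ we cut the orbit segment at the last of these $k$ terms,
say $z$. Then $z$ lies in a deep edge $Q$ whose level $p$ satisfies
$D_*(z)=cd_p$, and $f^i(z)=y$ for some $i\ge1$. Because $y\in V$,
Lemma~\ref{lem:edges}~(i) gives $i\ge p$. Also
\[
D_*^{(i)}(z)=cd_p\lambda^{i-1}=c\lambda^{i-p-1}/\ell_p .
\]
For given $Q$ and $i$ there are at most $A\sigma^{i-p}$ possible points
$z$, since $f^p$ is injective on $Q$. The initial parts of the segments,
which end at $z\in V$, contribute $G_{k-1}(z)$. Therefore
\[
\sup_VG_k\le\Bigl(\frac{\lambda A'}c\sum_{p>n_0}e_p\ell_p\Bigr)
\sup_VG_{k-1}.
\]
We fix $n_0$ so large that the factor in parentheses is at most $1/2$.
Then $\sum_kG_k\le2A'$ on $V\supset S$, and the claim follows.

It remains to choose an admissible $D$ which is smooth in the
coordinate that it itself determines. Let $\mathcal M$ be the set of
measures $m$ with $m_\lambda\le m\le m_{D_*}$, where $m_\lambda$
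corresponds to the constant function $\lambda$. This set is nonempty,
convex and weak$^*$ compact. Its members have no atoms and have full
support, and it contains $m_D$ for every admissible $D$. Fix a
$C^\infty$ function $\theta:[0,1]\to[0,1]$ which equals $0$ near $0$
and $1$ near $1$. For $m\in\mathcal M$ let $D[m]$ vanish on $Z$, and on
each edge $[u,v]$ put
\begin{equation}\label{interp}
D[m](x)=d(u)+(d(v)-d(u))\,
\theta\Bigl(\frac{m([u,x])}{m([u,v])}\Bigr).
\end{equation}
This function is admissible, and it is continuous by~\eqref{bounds}.
Weak$^*$ convergence in $\mathcal M$ implies pointwise convergence of
the distribution functions, and so of the functions $D[m]$. By
dominated convergence in~\eqref{measure}, the map $m\mapsto m_{D[m]}$
of $\mathcal M$ into itself is continuous. The Schauder--Tychonoff
theorem gives a fixed point $m$.

Let $g$ be the $C^1$ model which Lemma~\ref{lem:model} provides for
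$D=D[m]$. It satisfies $\|g'\|\le\lambda$. Formula~\eqref{interp} says
that on the image of each edge, $|g'|$ is an affinely rescaled copy of
$\theta$. So $g$ is $C^\infty$ outside $\psi(Z)$. Let $Q$ be an edge of
level $n>n_0+t$. By~\eqref{stretch} and~\eqref{bounds},
\[
m(f^n(Q))\le\lambda^{n-1}\frac{d_n}c\,m(Q)
=\frac{m(Q)}{c\lambda\ell_n}.
\]
The interval $f^n(Q)$ contains two points of $F$, so its measure is
bounded below by a positive constant. Thus $|\psi(Q)|\ge c'\ell_n$,
with $c'>0$ independent of $Q$. Differentiating~\eqref{interp} in the
new coordinate, we obtain constants $C_j$ such that
\[
|g^{(j)}|\le C_j\,d_n\ell_n^{1-j}=C_j\lambda^{-n}\ell_n^{-j}
\qquad\text{on }\psi(Q).
\]
By~\eqref{decay}, for every integer $j$ with $1\le j\le r$ the
derivative $g^{(j)}$ tends to zero as we approach $\psi(Z)$.

Suppose inductively that $g$ is $C^j$, $1\le j<r$, and that $g^{(j)}$
vanishes on $\psi(Z)$. Given $z\in\psi(Z)$ and a nearby point
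$w\notin\psi(Z)$, apply the mean value theorem between $w$ and the
point of $\psi(Z)$ nearest to it in the direction of $z$. This gives
$g^{(j)}(w)=o(|w-z|)$. So $g^{(j+1)}$ exists and vanishes on $\psi(Z)$,
and it is continuous. Hence $g$ is of class $C^r$.
\end{proof}

\section{The Limits of Smoothness}\label{sec:examples}

We prove Theorem~\ref{thm:examples} with two window perturbations of
one map. Let $T(k/5)=0$ for $k=0,2,4$ and $T(k/5)=1$ for $k=1,3,5$,
with $T$ affine in between. Let $X\subset[\frac14,\frac34]$ be the
Cantor set of points whose orbits stay in
$[\frac15,\frac25]\cup[\frac35,\frac45]$. On $X$ the map $T$ is the
full shift on two symbols.

Suppose that we are given pairwise disjoint open intervals, called
\emph{windows}. Each is disjoint from $X$, lies in a lap of $T$, and
has endpoints which $T$ maps into $X$. Define $f$ to be $T$ outside the
windows. On a window $W$ let $f$ have the same endpoint values as $T$,
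and map each closed third of $\overline W$ affinely onto
$T(\overline W)$. Then $f$ is $15$-Lipschitz, so its entropy is finite.
It maps $K(f)$ into the invariant set $X'=X\cup\{0,1\}$, on which
$f=T$.

The map $f$ is leo. Indeed, it expands lengths at least five times on
each lap, so every interval has an iterate which meets $K(f)$, and then
one which meets $X'$. An interval $J$ which meets $X'$ is not contained
in a window, and this implies $f(J)\supset T(J)$. By induction
$f^n(J)\supset T^n(J)$ for all $n$, and $T$ is leo.

For the first example, the windows are all the gaps of the Cantor set
$\frac15X\subset[\frac1{20},\frac3{20}]$. Here $K(f)$ is disjoint from
$X'$, so the critical set is non-recurrent. The middle third of each
window is a lap, and it is mapped onto a gap of $X$. There are
$2^{k-1}$ gaps of $X$ in the $k$th generation, and $f^{k-1}$ maps each
of them onto the central gap. Hence $\gamma(f)\ge\log2$. By
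Theorem~\ref{thm:higher}, $f$ has $C^r$ models for all finite $r$, but
no $C^\infty$ model.

For the second example, fix a nonperiodic point $x_0\in X$. Let $\mu$
be the uniform Bernoulli measure on $X$. For $j\ge2$ let $A_j$ be the
cylinder of those points of $X$ whose itinerary first differs from that
of $x_0$ in the $j$th symbol, so that $\mu(A_j)=2^{-j}$. Divide $A_j$
into its $M_j=2^{2^j}$ subcylinders of length $j+2^j$. The windows are
the gaps between consecutive subcylinders of $A_j$, for all $j\ge2$.
Now $K(f)$ consists of $x_0$, the four turning points of $T$, and two
points in each window. It is countable. It contains no periodic point,
since its points other than $x_0$ lie outside $X'$ and are mapped into
$X'$. By Theorem~\ref{thm:main}, $f$ has a $C^1$ model.

Suppose that $f$ has a model $g=\psi\circ f\circ\psi^{-1}$ on $I$ whose
derivative is H\"older continuous with exponent $\alpha\in(0,1]$. Every
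lap $L$ has an endpoint in $K(f)$, so $|g'|\le b|\psi(L)|^\alpha$ on
$\psi(L)$, for some constant $b$. The $M_j$ subcylinders of $A_j$ lie
in different laps, and at least half of these laps satisfy
$|\psi(L)|\le2/M_j$. Thus, on a subset of $A_j$ of measure at least
$2^{-j-1}$,
\[
\log|g'\circ\psi|\le\log(2b)-\alpha2^j\log2 .
\]
The sets $A_j$ are disjoint and $\log|g'|$ is bounded above. Summing
over $j$, we get $\int\log|g'\circ\psi|\,d\mu=-\infty$. Since $\mu$ is
ergodic for $f$, this contradicts Lemma~\ref{lem:exponent}, and
Theorem~\ref{thm:examples} is proved.

\end{document}
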